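\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\td}{\tilde\partial}
\newcommand{\Hh}{H_\hbar}
\newcommand{\MM}{M\bowtie M}
\newcommand{\jz}{\langle z\rangle}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
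\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title[Semi-classical heat kernel with a first order term]{The semi-classical heat kernel with a first order term: sharp remainders and long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\Hh=\hbar^2L+\hbar D+V$ on a vector bundle over a closed Riemannian manifold, where $L$ is of Laplace type, $D$ is any formally self-adjoint first order operator and $V$ is a matrix potential.
Away from the cut locus we expand the quotient of the heat kernel by the Euclidean heat kernel to all orders as $\hbar\searrow0$.
The remainder has the optimal order, and the expansion is uniform for times $t=o(1/\hbar)$, a range which cannot be enlarged.
We deduce an approximation valid across the cut locus and a low temperature expansion of the quantum partition function.
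\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the heat kernel $k(x,y,t,\hbar)$ of
$$
\Hh=\hbar^2L+\hbar D+V
$$
for small $\hbar>0$.
The operator acts on sections of a Hermitian vector bundle over a closed Riemannian manifold $M$ of dimension $n$.
Its three formally self-adjoint ingredients are a Laplace type operator $L$, a differential operator $D$ of order at most one, and an endomorphism field $V$.
Put $q(x,y,t)=(4\pi t)^{-n/2}\exp(-d(x,y)^2/4t)$.

For $D=0$, B\"ar and Pf\"affle \cite{BP} approximate $k$ by a cut-off version of $q(x,y,t\hbar^2)\sum_{j\le N}(t\hbar^2)^j\phi_j(x,y,t)$.
They show that the $m$-th time derivative of the error is $\OO(\hbar^{2N+1-2n-2\ell-2m})$ in $C^\ell(M\times M)$, uniformly for bounded $t$.
At fixed points $x\neq y$ both kernels are exponentially small, so this estimate does not see the coefficients there.
In the last remark of their Section~3 they ask for an extension to first order operators $D$ and point out that their transport equations break down.

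Theorem~\ref{thm:main} provides this extension, with a remainder proportional to $q$ and with control of long times.
Let $E_0$ be the lowest eigenvalue attained by the classical Hamiltonian on $T^*M$.
A special case of the theorem reads
\begin{equation}\label{eq:intro}
\frac{k(x,y,t,\hbar)}{q(x,y,t\hbar^2)}
=\sum_{j<N}(\hbar\sqrt t)^j\,\Phi_j(x,y,t,\hbar^{-1})
+\OO\Big(e^{-tE_0}\mu^{n/2}\big(\hbar\sqrt{t(1+t)}\big)^N\Big).
\end{equation}
Here $\mu=1$ if $D$ has order zero and $\mu=1+t$ otherwise.
The estimate is uniform on compact sets of pairs which are not cut points and for $0<t\le T/\hbar$, $\hbar\le1$.
It extends to all derivatives.
In the shorter range $t\le T\hbar^{-2/3}$ there is a version in which $E_0$ is replaced by the average of the local minimal energy along the geodesic from $y$ to $x$.
The order of the remainder, both time ranges and the exponent $n/2$ are optimal (Remark~\ref{rem:sharp}).

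The $\Phi_j$ come from a recursion of symmetric hyperbolic systems in momentum space, which replace the transport equations.
They are bounded uniformly in their last argument.
This argument records oscillations that are really present in $k/q$, and it allows us to make no assumption on the eigenvalues of the symbol of $D$.
If these have constant multiplicities along the geodesic, as for Dirac operators, we get an expansion
$$
k\sim q\sum_\nu e^{iS_\nu/\hbar}\sum_j\hbar^j\phi_{\nu,j}
$$
with coefficients independent of $\hbar$ (Corollary~\ref{cor:wkb}).
For $D=0$ we recover the $\phi_j$ and improve the error in \cite{BP} to $\OO(\hbar^{2N+2-n-\ell})$ (Corollary~\ref{cor:D0}).
Corollary~\ref{cor:cut} covers all of $M\times M$, and Corollary~\ref{cor:Z} concerns the partition function.

At fixed $t$, the trace was expanded by Schrader and Taylor \cite{ST}, also for $D\ne0$.
Ludewig \cite{L1} extended the theorem of \cite{BP}, with an error estimate of the same kind, to $D$ of order zero.
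Kordyukov \cite{Ko} expands kernels of functions of magnetic Schr\"odinger operators in shrinking neighborhoods of the diagonal.
Dai and Yan \cite{DY} factor the geodesic average of the potential out of the heat kernel of the Witten Laplacian on non-compact manifolds.
Their range corresponds to bounded $t$, and their remainder retains a fraction of the exponential decay.
For the short time expansion of a fixed operator, remainders proportional to $q$ are known, see \cite{Mo,L2}, and \cite{Mo,L2,NS} for the cut locus.
For scalar potentials, times of order $1/\hbar$ form the usual WKB regime, with a phase different from that of $q$, see \cite{ET}.
The main new points here are the off-diagonal expansion for general $D$ and the sharp dependence on $t$ for matrix-valued Hamiltonians.

We conjugate by the Gaussian of a point source placed slightly behind $y$ and pass to coordinates moving with the geodesic.
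This turns the off-diagonal problem into a diagonal one with a large skew-adjoint term, which energy estimates do not see.
Rescaling followed by Taylor expansion in the scale is borrowed from \cite{BL,DLM}.
We also use the exponential weights of Davies and Gaffney \cite{Da} and a simple case of the sharp G\aa rding inequality \cite{LN}.

\section{The heat kernel}

Throughout, $M$ is compact, connected and without boundary, $E\to M$ is a Hermitian vector bundle, and all data are smooth.
Real bundles are covered by complexification.
We write $L=\nabla^*\nabla+W$ with a metric connection $\nabla$ and a Hermitian endomorphism field $W$ \cite[Prop.~2.5]{BGV}.
We identify $TM$ with $T^*M$ and define the symbol of $D$ by $\sigma(df)=[D,f]$.
It is skew-Hermitian.
The operator and its classical Hamiltonian are
\begin{equation}\label{eq:H}
\Hh=\hbar^2L+\hbar D+V,\qquad h(x,\xi)=|\xi|^2+i\sigma(\xi)+V(x).
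\end{equation}

\begin{exm}
For a real one-form $\alpha$, the magnetic Laplacian $(\hbar d-i\alpha)^*(\hbar d-i\alpha)$ has this form.
So does the semi-classical Witten Laplacian, for which $\sigma=0$.
If $D$ is a Dirac operator, then $\sigma(\xi)^2=-|\xi|^2$.
\end{exm}

Let $k(x,y,t,\hbar)\in\mathrm{Hom}(E_y,E_x)$ be the kernel of $e^{-t\Hh}$.
As in \cite{BP}, $\MM$ is the open set of pairs which are not cut points of each other.
For $(x,y)\in\MM$ let $\gamma$ be the geodesic which minimizes on $[0,1]$ and has $\gamma(0)=y$, $\gamma(1)=x$.

Since $\sigma$ is skew, it drops out of the following identity of quadratic forms, valid for real Lipschitz functions $\psi$:
\begin{equation}\label{eq:agmon}
\Re(\Hh f,e^{2\psi}f)=(\Hh e^\psi f,e^\psi f)-\hbar^2\big\||d\psi|e^\psi f\big\|^2 .
\end{equation}

A \emph{minorant of slope $b\geq0$} is a $b$-Lipschitz function $U:M\to\R$ with $h(x,\xi)\ge U(x)$ for all $(x,\xi)$.
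We put $\bar U(x,y)=\int_0^1U(\gamma(s))\,ds$.
The largest minorant is the local minimal energy $\min_\xi\min\mathrm{spec}\,h(x,\xi)$.
Its minimum $E_0$ is a minorant of slope $0$.
We use the abbreviations
$$
\theta=\sqrt t,\quad \tau=\sqrt{1+t},\quad \eps=\hbar\theta,\quad \lambda=\hbar^{-1},\quad \Omega=\tau+bt,\quad \delta=\eps\Omega,
$$
$$
(\mu,\Lambda)=\begin{cases}(1,\ \Omega)&\text{if }\sigma\equiv0,\\ (1+t,\ \Omega+|\lambda|)&\text{otherwise.}\end{cases}
$$
The small parameter of the expansion will be $\delta$.

\section{The formal heat kernel}

Choose once and for all a smooth function $a:\MM\to(0,1]$ such that $\gamma|_{[-a,1]}$ is still minimizing and its end points are not cut points.
Locally every small constant works, and the admissible values form an interval, so a partition of unity produces $a$.

Fix $(x,y)\in\MM$ and $t>0$.
We use $s\in[0,1]$ as time variable, so that $\del_s+t\Hh$ annihilates $k(\cdot,y,st,\hbar)$.
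With $o=\gamma(-a)$ and $X\in T_oM\cong\R^n$ put
$$
\psi_s=\frac{d(o,\cdot)^2}{4\eps^2(s+a)},\qquad
\Theta_s(X)=\exp_o\big((s+a)(\dot\gamma(-a)+X)\big).
$$
There is $\rho>0$, locally uniform in $(x,y)$, such that the argument of $\exp_o$ lies in the injectivity domain for $|X|\le3\rho$.
We have $\Theta_s(0)=\gamma(s)$ and
\begin{equation}\label{eq:phase}
\psi_1(x)-\psi_0(y)=d(x,y)^2/4\eps^2 .
\end{equation}
On the image of $\Theta_s$ we have $\del_s\psi_s+\eps^2|d\psi_s|^2=0$, and $Y=2\eps^2\,\mathrm{grad}\,\psi_s$ satisfies $\del_s\Theta_s=Y\circ\Theta_s$.
The first of these equations gives
\begin{equation}\label{eq:conj}
e^{\psi_s}(\del_s+t\Hh)e^{-\psi_s}=\del_s+\nabla_Y+\tfrac12\mathrm{div}\,Y+t\Hh-\tfrac1{2\hbar}\sigma(Y).
\end{equation}
Let $\Pi_{x'}:E_o\to E_{x'}$ be parallel transport along the shortest geodesic, and let $J_s$ be the Jacobian of $\Theta_s$.
The $L^2$-isometry $I_sf=J_s^{1/2}(\Pi^{-1}f)\circ\Theta_s$ transforms \eqref{eq:conj} into
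$$
\del_s+I_s\,t\Hh\,I_s^{-1}+\hbar^{-1}A(s,X),\qquad A=-\tfrac12\big(\Pi^{-1}\sigma(Y)\Pi\big)\circ\Theta_s .
$$
The matrix $A$ is skew-Hermitian and independent of $t$ and $\hbar$.
At $X=0$ it represents $-\frac12\sigma(\dot\gamma(s))$.

Now substitute $X=\eps z$ and write $\del_k=\del/\del z_k$.
For $c(X,\zeta)=c_2^{kl}\zeta_k\zeta_l+c_1^k\zeta_k+c_0$ let $c^w$ be the Weyl quantization of $(z,\zeta)\mapsto c(\eps z,\zeta)$, that is,
$$
c^w=-\del_kc_2^{kl}\del_l-\tfrac i2(c_1^k\del_k+\del_kc_1^k)+c_0-\tfrac{\eps^2}4(\del_{X_k}\del_{X_l}c_2^{kl}),
$$
with coefficients evaluated at $\eps z$.
Then $I_s\,t\Hh\,I_s^{-1}=\fp^w$, where
$$
\fp=\fh+\eps\fr+\eps^2\fr',\qquad
\fh=g^{kl}\zeta_k\zeta_l+\theta B^k\zeta_k+\theta^2\tilde V,\qquad
\fr=r^k\zeta_k+\theta r^0 .
$$
The Hermitian matrices $B^k,\tilde V,r^k,r^0,\fr'$ and the positive definite form $g^{kl}$ are smooth in $(s,X,x,y)$ and independent of $t$ and $\hbar$.
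The symbol $\fh$ is the pull-back of $th$ under $\Theta_s$, with $\zeta$ corresponding to $\theta\xi$.
Hence
\begin{equation}\label{eq:hU}
\fh(s,X,\zeta)\ge t\,U(\Theta_s(X)).
\end{equation}
The heat operator has become $\del_s+P$ with
\begin{equation}\label{eq:P}
P=\fp^w+\lambda A(s,0)+\theta\,\frac{A(s,\eps z)-A(s,0)}{\eps}.
\end{equation}
From now on we treat $\eps$, $\theta$ and $\lambda\in\R$ as independent parameters.
The original operator corresponds to $\lambda=\theta/\eps$.

Let $\sum\eps^jP_j$ be the Taylor series of $P$ at $\eps=0$.
Each $P_j$ has coefficients polynomial in $z$, and only $P_0$ contains $\lambda$.
Let $\hat P_j$ be its conjugate under the Fourier transform $\hat u(\zeta)=\int e^{-iz\cdot\zeta}u(z)\,dz$.
In particular,
$$
\hat P_0=i\theta\,(\del_{X_k}A)(s,0)\,\del_{\zeta_k}+\fh(s,0,\zeta)+\lambda A(s,0).
$$
Our \emph{transport equations} for functions $v_j:[0,1]\times\R^n\to\mathrm{End}(E_o)$ are
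\begin{equation}\label{eq:transport}
(\del_s+\hat P_0)v_j=-\sum_{l=1}^j\hat P_lv_{j-l},\qquad v_0(0,\zeta)=\id,\quad v_j(0,\zeta)=0\ \ (j\geq1).
\end{equation}

Keep $(x,y,t)$ fixed and choose $c>0$ with $g^{kl}(s,0)\zeta_k\zeta_l\ge2c|\zeta|^2$.
Write $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$.
Let $\cG$ be the space of smooth functions $v(s,\zeta)$, possibly depending on $\lambda$, such that $|\del_\zeta^\alpha v|\le C_\alpha\langle\zeta\rangle^{C_\alpha}e^{-cs|\zeta|^2}$ for all $\alpha$, uniformly in $\lambda$.

\begin{lem}\label{lem:transport}
Let $f\in\cG$, and let all derivatives of $v(0,\cdot)$ be polynomially bounded, uniformly in $\lambda$.
Then $(\del_s+\hat P_0)v=f$ has a unique smooth solution, and $v\in\cG$.
In particular, \eqref{eq:transport} determines $v_j\in\cG$ uniquely.
\end{lem}

\begin{proof}
The matrices $i\del_{X_k}A(s,0)$ are Hermitian and independent of $\zeta$.
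So the system is symmetric hyperbolic with bounded speed of propagation, and smooth solutions exist and are unique without growth conditions \cite{Fr}.

The function $\tilde v=\langle\zeta\rangle^{-r}e^{cs|\zeta|^2}v$ solves a system with the same first order part.
The Hermitian part of its zero order coefficient does not contain $\lambda$ and is at least $c|\zeta|^2-C\langle\zeta\rangle$, hence bounded below.
For large $r$ the data are square integrable, and the energy inequality on truncated cones bounds $\|\tilde v(s)\|_{L^2}$ uniformly.
The derivative $\del_\zeta^\alpha v$ solves the equation for $v$, with source $\del_\zeta^\alpha f$ plus polynomial multiples of lower derivatives of $v$.
Induction and the Sobolev inequality finish the proof.
\end{proof}

We define
\begin{equation}\label{eq:Phi}
\Phi_j(x,y,t,\lambda)=\frac{\pi^{-n/2}}{\sqrt{J_0(0)J_1(0)}}\;\Pi_x\Big(\int_{\R^n}v_j(1,\zeta)\,d\zeta\Big)\Pi_y^{-1}.
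\end{equation}
If $\sigma=0$ or $x=y$, then $A(s,0)=0$ and $\Phi_j$ is independent of $\lambda$.

\begin{thm}\label{thm:main}
Let $\Hh$ be as in \eqref{eq:H}.
The coefficients $\Phi_j$ are smooth in $(x,y,t)$.
Let $K\subset\MM$ be compact, let $T>0$ and $N,\ell,m\in\N_0$.
Then there is a constant $C$ such that for every minorant $U$ of any slope $b$, all $(x,y)\in K$ and all $t,\hbar>0$ with $\delta\le T$,
\begin{multline}\label{eq:main}
\Big|(t\del_t)^m\nabla^\ell\Big(\frac{k(x,y,t,\hbar)}{q(x,y,t\hbar^2)}-\sum_{j<N}(\hbar\sqrt t)^j\Phi_j(x,y,t,\hbar^{-1})\Big)\Big|\\
\le C\,\delta^N\mu^{n/2}(1+t)^m\Lambda^\ell\,e^{-t\bar U(x,y)} .
\end{multline}
Here $\nabla$ is the covariant derivative on $M\times M$.
Moreover, for all $t>0$ and $\lambda\in\R$,
\begin{equation}\label{eq:coeff}
|(t\del_t)^m\nabla^\ell\Phi_N(x,y,t,\lambda)|\le C\,\Omega^N\mu^{n/2}(1+t)^m\Lambda^\ell\,e^{-t\bar U(x,y)} .
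\end{equation}
\end{thm}

The choice $U=E_0$ gives \eqref{eq:intro}.
For the largest minorant, $\delta\le C\hbar\sqrt t\,(1+t)$.

\section{The remainder estimate}

This section proves Theorem~\ref{thm:main}.
Adding a constant to $V$ multiplies $k$ and all $\Phi_j$ by the same exponential function of $t$, so we may assume $E_0=0$.
Replacing $U$ by $\max(U,0)$, we may assume $\min U=0$ and $U\le\max|V|$.
We work in a small coordinate patch of $\MM$ with coordinates $p$, using orthonormal frames of $T_oM$ and $E_o$ which are smooth in $p$.
All bounds are uniform in $s,p,\eps,\theta,\lambda,U$ subject to $\delta\le T$.
In particular, $\eps\tau\le T$, $\eps^2\mu\le T^2$ and $\eps bt\le T$.

We extend $\fp$ and $A$ to all $X\in\R^n$ by composing their coefficients with $X\mapsto\chi_0(X)X$.
Here $0\le\chi_0\le1$ is smooth, equals $1$ for $|X|\le\rho$ and vanishes for $|X|\ge2\rho$.
For fixed $\eps>0$ the operator $\del_s+P$ is then uniformly parabolic, with scalar principal part and coefficients independent of $z$ outside a compact set.
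Let $u(s,z)$ be the solution of $(\del_s+P)u=0$ whose initial value is the Dirac measure $\delta_0\cdot\id$.
By standard parabolic theory it depends smoothly on the parameters for $\eps>0$.
For $\beta=(j,m,\nu)$ put
$$
\cD^\beta=\Omega^{-j}\tau^{-2m}\Lambda^{-|\nu|}\,\del_\eps^j(\theta\del_\theta)^m\del_p^\nu .
$$
The factors in front are never differentiated, so the Leibniz rule holds for the $\cD^\beta$.

\begin{prop}\label{prop:model}
For all $\alpha$ and $\beta$,
$$
\sup_z|\cD^\beta u(1,z)|\le C\mu^{n/2}e^{-t\bar U},\qquad
\sup_{0\le s\le1}\|z^\alpha\cD^\beta u(s)\|_{H^{-n}}\le C\mu^{n/2}.
$$
\end{prop}

The proof rests on bounding the derivatives of $P$ by an energy form.

\medskip
\noindent{\bf The energy form.}
Let $\cP$ be the class of families of symbols $c=c_2^{kl}\zeta_k\zeta_l+c_1^k\zeta_k+c_0$ with Hermitian coefficients and scalar $c_2$, such that $c_r$ and each of its $X$-derivatives is $\OO(\tau^{2-r})$.
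It contains $\fh$, $\tau\fr$, $\tau^2\fr'$ and all their derivatives under $\del_X$, $\del_p$ and $\theta\del_\theta$.

\begin{lem}\label{lem:garding}
Let $c\in\cP$ and let $R'\ge0$ be bounded.
If $c(\eps z,\zeta)+R'\jz\ge0$ for all $z$ and $\zeta$, then
$$
\big((c^w+R'\jz)f,f\big)\ge-C\big(\eps^2\|\del f\|^2+\|f\|^2\big).
$$
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ be real and even with $\int\chi^2=1$, and put $f_{z'}=\chi(\cdot-z')f$.
By Plancherel's theorem,
$$
0\le\int\big((c(\eps z',-i\del)+R'\langle z'\rangle)f_{z'},f_{z'}\big)\,dz' .
$$
We expand the first derivatives of $f_{z'}$ in this quadratic form and integrate over $z'$ first.

In the terms without derivatives of $\chi$, the function $\jz$ is replaced by $\jz+\OO(1)$, and $c_r(\eps z)$ is replaced by $\tilde c_r=c_r(\eps\,\cdot)*\chi^2$.
Since $\chi$ is even, $\tilde c_r-c_r(\eps z)=\OO(\eps^2\tau^{2-r})$.
As $\eps\tau\le T$, these changes and the last term in the definition of $c^w$ are within the stated error.

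The term containing $c_1$ and $\del\chi$ is purely imaginary and drops out.
The remaining terms are $\int(\del_k\tilde c_2^{kl})\Re\langle f,\del_lf\rangle\,dz=\OO(\eps\|f\|\|\del f\|)$ and a term with two derivatives of $\chi$, which is $\OO(\|f\|^2)$.
\end{proof}

By \eqref{eq:hU}, for any $X'$ and any nearby parameter $p'$,
\begin{equation}\label{eq:lip}
\fh(s,X',\zeta;p')\ge tU(\gamma(s))-Cbt\big(|X'|+|p'-p|\big),
\end{equation}
where $\gamma$ belongs to $p$.
We can therefore fix a constant $R$ so large that
$$
\fm:=\fh(s,\eps z,\zeta)-tU(\gamma(s))+R\jz\ \ge\ \jz\ \ge\ 1 .
$$
Since also $\fm\ge c|\zeta|^2-C\theta^2$ for some $c>0$, we have
\begin{equation}\label{eq:trivial}
(|\zeta|+\tau)^2\le C\tau^2\fm .
\end{equation}
Put $\fm^w=\fh^w-tU(\gamma(s))+R\jz$.
Then
$$
\|\del f\|^2\le C(\fm^wf,f)+C\mu\|f\|^2 .
$$
For $\sigma=0$ this holds because $\fm-g^{kl}\zeta_k\zeta_l$ is a nonnegative potential, and otherwise by the Cauchy--Schwarz inequality.
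Inserting it into Lemma~\ref{lem:garding} gives $(1+C\eps^2)(\fm^wf,f)\ge-C'\|f\|^2$.
So for a suitable constant $C_0$ the form $Q(f)=(\fm^wf,f)+C_0\|f\|^2$ satisfies
\begin{equation}\label{eq:Q}
\|f\|^2\le Q(f),\qquad\|\del f\|^2\le C\mu\,Q(f),\qquad\eps^2\|\del f\|^2\le CQ(f).
\end{equation}
Furthermore,
\begin{equation}\label{eq:lower}
|((\fp-\fh)^wf,f)|\le C(\eps\|\del f\|+\|f\|)\|f\|\le\tfrac14Q(f)+C\|f\|^2 .
\end{equation}
These arguments apply equally to $\fh\ge0$ in place of $\fm$, and show that $\fp^w\ge-C$.

We call the following symbols \emph{tame}: the elements of $\tau^{-2}\cP$, the symbols $\del_{\zeta_k}\fh$, and the symbols $\Omega^{-1}\del\fh$ where $\del$ is one of $\del_{X_k}$, $\del_{p_k}$.
A \emph{tame operator} is a finite sum of operators $\varphi(z)c^w$, where $c$ is tame and the complex function $\varphi$ is uniformly bounded together with each of its derivatives.
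Put $\td_k=\mu^{-1/2}\del_k$.

\begin{lem}\label{lem:tame}
\begin{itemize}
\item[(i)] A tame operator $S$ satisfies $|(Sf,f')|\le CQ(f)^{1/2}Q(f')^{1/2}$.
\item[(ii)] Tameness is preserved by adjoints, by commutators with $z_k$ and $\td_k$, and by conjugation with $e^\phi$ if each derivative of $\phi$ of positive order is uniformly bounded.
\item[(iii)] The operators $[P,z_k]$ and $[P,\td_k]$ are tame.
For $\beta\ne0$ we have $\cD^\beta P=\sum_{|\alpha|\le|\beta|+1}S_\alpha z^\alpha$ with tame $S_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We first show $\pm c(\eps z,\zeta)\le C\fm$ for tame $c$.
For $c\in\tau^{-2}\cP$ this is \eqref{eq:trivial}.
For $c=\del_{\zeta_k}\fh$ it follows from $\fm\pm\del_{\zeta_k}\fh+g^{kk}\ge0$, which is $\fm\geq0$ with $\zeta_k$ shifted by $\pm1$.
For $c=\Omega^{-1}\del\fh$ we shift the relevant variable by $\pm\eta/\Omega$, with a small fixed $\eta>0$.
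Since $bt\le\Omega$, Taylor's formula and \eqref{eq:lip} give
$$
-C\jz\le\fh-tU(\gamma(s))\pm\eta\,\Omega^{-1}\del\fh+C\Omega^{-2}(|\zeta|+\tau)^2 .
$$
The claim follows from \eqref{eq:trivial} and $\jz\le\fm$.

Lemma~\ref{lem:garding}, applied to $C\fm\pm c$, and \eqref{eq:Q} now give $|(c^wf,f)|\le CQ(f)$.
Polarization proves (i) for $S=c^w$.
It remains to show $Q(\varphi f)\le CQ(f)$, and we may assume that $\varphi$ is real with $|\varphi|\le\frac12$.
With $\varphi'=\sqrt{1-\varphi^2}$ we have
$$
Q(\varphi f)+Q(\varphi'f)=Q(f)+\int g^{kl}(\del_k\varphi\,\del_l\varphi+\del_k\varphi'\del_l\varphi')|f|^2\,dz\le CQ(f),
$$
and both terms on the left are nonnegative.

(ii) If $c$ is tame, then $\del_{\zeta_k}c$ and $\Omega^{-1}\del_{X_k}c$ lie in $\tau^{-2}\cP$.
The statement on commutators follows from
$$
[c^w,z_k]=-i(\del_{\zeta_k}c)^w,\qquad[\del_k,c^w]=\delta\,(\Omega^{-1}\del_{X_k}c)^w .
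$$
The other two statements follow from the identities
\begin{align}
S\varphi&=\varphi S+(\del_k\varphi)[S,z_k]+\tfrac12(\del_k\del_l\varphi)[[S,z_k],z_l],\notag\\
e^\phi Se^{-\phi}&=S-(\del_k\phi)[S,z_k]+\tfrac12(\del_k\phi\,\del_l\phi-\del_k\del_l\phi)[[S,z_k],z_l],\label{eq:conjS}
\end{align}
which hold for every second order operator $S$.

(iii) Consider $\fp^w$ first.
The symbols $\tau^{-1}\fr$ and $\fr'$ are tame and $\eps\tau\le T$, so the commutator formulas above settle $[\fp^w,z_k]$ and $[\fp^w,\td_k]$.
If $c$ does not depend on $\eps$, then
$$
\del_\eps^jc^w=\sum_{|\alpha|=j}\frac{j!}{\alpha!}(z^\alpha\del_X^\alpha c)^w,
$$
and the powers of $z$ can be moved to the right by $(z_kc)^w=c^wz_k+\frac i2(\del_{\zeta_k}c)^w$.
It therefore suffices that
$$
\Omega^{-|\alpha|}\tau^{-2m}\Lambda^{-|\nu|}\,\del_X^\alpha(\theta\del_\theta)^m\del_p^\nu\fh
$$
be a bounded multiple of a tame symbol when $(\alpha,m,\nu)\ne0$.
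If $m\ge1$ or $|\alpha|+|\nu|\ge2$, it lies in $\tau^{-2}\cP$.
Otherwise it is a bounded multiple of some $\Omega^{-1}\del\fh$.
The terms $\eps\fr$ and $\eps^2\fr'$ are treated in the same way.
A derivative falling on the explicit factor $\eps$ in $\eps\fr$ brings along a factor $\Omega^{-1}\le\tau^{-1}$.

The terms of \eqref{eq:P} containing $A$ occur only if $\sigma\neq0$, and then $\mu=\tau^2$ and $\Lambda\ge|\lambda|$.
They commute with $z_k$.
Their commutator with $\td_k$ is $\pm\theta\tau^{-1}(\del_{X_k}A)(s,\eps z)$, which is tame.
The matrix $\cD^\beta(\lambda A(s,0))$ vanishes unless $\beta$ consists of $p$-derivatives only, and in that case it is bounded.
The last term of \eqref{eq:P} equals $\theta z_k\tilde A^k(s,\eps z)$, where $\tilde A^k(s,X)=\int_0^1(\del_{X_k}A)(s,rX)\,dr$ has bounded derivatives.
For $\beta\ne0$ the normalizing factor in $\cD^\beta$ is at most $\tau^{-1}$, and it absorbs $\theta$.
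\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
Give $u_{\alpha\beta}=z^\alpha\cD^\beta u$ the level $|\alpha|+3|\beta|$.
We have
$$
(\del_s+P)u_{\alpha\beta}=[P,z^\alpha]\cD^\beta u-\sum_{0\ne\beta'\le\beta}\binom\beta{\beta'}z^\alpha(\cD^{\beta'}P)\cD^{\beta-\beta'}u .
$$
By Lemma~\ref{lem:tame}, the right hand side is a sum of tame operators applied to functions $u_{\alpha''\beta''}$ of strictly lower level.
The vector $\mathbf u$ of all $u_{\alpha\beta}$ up to a fixed level thus solves
$$
(\del_s+P+\mathbf S)\mathbf u=0,\qquad\mathbf u(0)=(\delta_0\,\id,0,\dots,0),
$$
where $\mathbf S$ is a strictly triangular matrix of tame operators.
For fixed parameters this triangular parabolic system has smooth coefficients with bounded derivatives.
It is therefore well posed in all Sobolev spaces, also with weights $e^{r\jz}$, $r\in\R$.
This justifies the computations below for data in $C_c^\infty$, and $\delta_0$ is then reached by mollification.

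Put
$$
\omega(s,z)=\exp\Big(R(1-s)\jz+t\int_0^sU(\gamma(s'))\,ds'\Big).
$$
Then $(\del_s+\mathbf P)(\omega\mathbf u)=0$, where
$$
\mathbf P=\omega P\omega^{-1}+R\jz-tU(\gamma(s))+\omega\mathbf S\omega^{-1}.
$$
By Lemma~\ref{lem:tame} and \eqref{eq:conjS}, the operators $\omega\mathbf S\omega^{-1}$ and $[\mathbf P,\td_k]$ are tame.
We multiply each component of $\mathbf u$ by a small fixed constant raised to its level.
This achieves $|(\omega\mathbf S\omega^{-1}f,f)|\le\frac14Q(f)$.
The terms containing $A$ are skew, so as in \eqref{eq:agmon} we have $\Re(\omega P\omega^{-1}f,f)\ge(\fp^wf,f)-C\|f\|^2$.
Together with \eqref{eq:lower} this yields
\begin{equation}\label{eq:coercive}
\Re(\mathbf Pf,f)\ge\tfrac12Q(f)-C\|f\|^2 .
\end{equation}

Let $G(s,s_0)$ be the evolution operator of $\del_s+\mathbf P$.
For a solution $f(s)=G(s,s_0)f_0$ put $e_r=\sum_{|\alpha|=r}\|\td^\alpha f\|^2$ and $Q_r=\sum_{|\alpha|=r}Q(\td^\alpha f)$.
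The commutator $[\mathbf P,\td^\alpha]$ is a sum of tame operators applied to $\td^{\alpha'}$ with $|\alpha'|<|\alpha|$.
Hence \eqref{eq:coercive}, Lemma~\ref{lem:tame}(i) and \eqref{eq:Q} give
$$
\dot e_r+\tfrac12Q_r\le Ce_r+C\sum_{l<r}Q_l,\qquad e_{r+1}\le CQ_r .
$$
For a small fixed $\eta>0$, each of the sums
$$
\sum_{r\le n}\eta^re_r\qquad\text{and}\qquad\sum_{r\le n}\eta^r(s-s_0)^re_r
$$
therefore has derivative at most $C$ times itself.
Indeed, the positive terms containing $Q_l$ carry at least one more factor $\eta$ than the negative one.

The first sum shows that $G(s,s_0)$ is bounded on $H^n$, with norm at most $C\mu^{n/2}$.
The second sum and the scaled Sobolev inequality $\|f\|_\infty\le C\mu^{n/4}\sum_{|\alpha|\le n}\|\td^\alpha f\|$ show
$$
\|G(s_0+\tfrac12,s_0)\|_{L^2\to L^\infty}\le C\mu^{n/4}.
$$
The adjoint $\mathbf P^*$ also satisfies \eqref{eq:coercive} and has tame commutators with $\td_k$, so the same bounds hold for $G^*$.
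By duality and $G(1,0)=G(1,\frac12)G(\frac12,0)$,
$$
\|G(1,0)\|_{L^1\to L^\infty}\le C\mu^{n/2},\qquad\|G(s,0)\|_{H^{-n}\to H^{-n}}\le C\mu^{n/2}.
$$
We apply this to $\omega\mathbf u(0)=e^R\mathbf u(0)$.
The proposition follows because $\omega(1,z)=e^{t\bar U}$ and all $z$-derivatives of $\omega^{-1}$ are uniformly bounded.
\end{proof}

\noindent{\bf Comparison with the true kernel.}
We now return to $\lambda=1/\hbar$.
Note that $t$, $\mu$ and $\Lambda$ are bounded by $C\eps^{-2}$.

\begin{lem}\label{lem:crude}
Let $E_0=0$.
For all $x,y\in M$ and $\eps\tau\le T$,
$$
|(t\del_t)^m\nabla^\ell k(x,y,t,\hbar)|\le C\eps^{-C}e^{-d(x,y)^2/4\eps^2}.
$$
\end{lem}

\begin{proof}
Cover $M$ by finitely many charts $\Theta_0(\{|X|<\rho\})$ and take a subordinate partition $\sum\chi_l^2=1$.
From $\fp^w\ge-C$ and $t\Hh=\sum\chi_l\,t\Hh\,\chi_l-\eps^2\sum|d\chi_l|^2$ we get $t\Hh\ge-C$.

Put $d=d(x,y)$ and $\psi=d\cdot d(\cdot,y)/2\eps^2$.
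By \eqref{eq:agmon} and Gronwall's lemma,
$$
\|e^\psi e^{-st\Hh}e^{-\psi}\|\le Ce^{sd^2/4\eps^2}\qquad(0\le s\le2).
$$
Let $r=c\eps^2$ with a small constant $c$.
Then $\psi=\OO(1)$ on $B(y,r)$ and $\psi=d^2/2\eps^2+\OO(1)$ on $B(x,r)$.
Hence, for $|s-1|\le r^2/\eps^2$,
$$
\|1_{B(x,r)}\,e^{-st\Hh}\,1_{B(y,r)}\|\le Ce^{-d^2/4\eps^2}.
$$
Rescale space by $r$ and $s$ by $r^2/\eps^2$.
Since $r/\hbar=c\eps\theta\le cT$, the heat equation becomes a uniformly parabolic system with uniformly bounded smooth coefficients.
Interior estimates, first in $x$ and then in $y$, prove the claim for $m=0$.
Time derivatives follow from $t\del_tk=-t\Hh k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
$$
F(p,\theta,\eps,\lambda)=\frac{(4\pi)^{n/2}}{\sqrt{J_0(0)J_1(0)}}\;\Pi_x\,u(1,0)\,\Pi_y^{-1}.
$$
We first expand $F$ and then show that it is exponentially close to $k/q$.

By Proposition~\ref{prop:model}, $|\cD^\beta F|\le C\mu^{n/2}e^{-t\bar U}$ for all $\beta$.
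So for fixed $\lambda$ the function $F$ extends smoothly to $\eps=0$, with the same bounds.
For fixed $p,\theta,\lambda$ the proposition also shows that $\frac1{j!}\del_\eps^ju$ has a limit $u_j$ as $\eps\to0$.
The convergence is uniform at $s=1$, and it holds in $C([0,1],H^{-n})$ after multiplication by any $z^\alpha$.
Differentiating $(\del_s+P)u=0$ and passing to the limit gives
$$
(\del_s+P_0)u_j=-\sum_{l=1}^jP_lu_{j-l},\qquad u_0(0)=\delta_0\,\id,\quad u_j(0)=0\ \ (j\ge1).
$$
The Fourier transforms $\hat u_j$ are continuous in $s$ with values in $C^\infty(\R^n)$ and solve \eqref{eq:transport}.
So they are smooth and equal to $v_j$.
By Fourier inversion, the Taylor coefficients of $F$ at $\eps=0$ are the $\Phi_j$ of \eqref{eq:Phi}.
This proves their smoothness and \eqref{eq:coeff}.
By Taylor's formula and $\delta\le T$,
$$
\Big|(\eps\del_\eps)^l(\theta\del_\theta)^m\del_p^\nu\Big(F-\sum_{j<N}\eps^j\Phi_j\Big)\Big|\le C\delta^N\mu^{n/2}\tau^{2m}\Lambda^{|\nu|}e^{-t\bar U}.
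$$
At fixed $\hbar$ we have $t\del_t=\frac12(\eps\del_\eps+\theta\del_\theta)$.
This proves \eqref{eq:main} with $F$ in place of $k/q$.

Now let $\chi_1(X)$ be smooth, equal to $1$ for $|X|\le\rho/2$ and supported in $|X|<\rho$.
Put
$$
\tilde k_s=\eps^{-n}J_0(0)^{-1/2}e^{\psi_0(y)-\psi_s}\,I_s^{-1}\big(\chi_1(X)\,u(s,X/\eps)\big)\,\Pi_y^{-1}.
$$
Then $\tilde k_0$ is the Dirac kernel at $y$, and $\tilde k_1(x)=qF$ by \eqref{eq:phase}.
The error $(\del_s+t\Hh)\tilde k_s$ is given by the same formula with $[P,\chi_1]u$ in place of $\chi_1u$.
Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
k-qF=-\int_0^1\!\int_Mk(x,x',(1-s)t,\hbar)\,\big((\del_s+t\Hh)\tilde k_s\big)(x')\,dx'\,ds .
\end{equation}
Only points $x'=\Theta_s(X)$ with $\rho/2\le|X|\le\rho$ contribute.
For these points and $0\le s\le1$, the continuous function
$$
d(x,x')^2+(1-s)\Big(\frac{d(x',o)^2}{s+a}-\frac{d(x,o)^2}{1+a}\Big)
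$$
is positive.
Indeed, it is nonnegative by the triangle and Cauchy--Schwarz inequalities.
Because the shortest geodesic from $o$ to $x$ is unique, it vanishes only at $x'=\gamma(s)$.
By compactness it is at least $4c$ for some $c>0$.

Apply Lemma~\ref{lem:crude} at time $(1-s)t$ and use \eqref{eq:phase}.
On this region, the $x'$-derivatives of $e^{\psi_0(y)-\psi_s(x')}k(x,x',(1-s)t,\hbar)$ up to order $n+1$ are then bounded by
$$
C\big((1-s)\eps^2\big)^{-C}e^{-c/((1-s)\eps^2)}\,e^{-d(x,y)^2/4\eps^2}.
$$
The first order operator $[P,\chi_1]$ has coefficients with derivatives $\OO(\eps^{-C})$, and $\|u(s)\|_{H^{-n}}\le C\eps^{-C}$.
Hence \eqref{eq:duhamel} gives
$$
|k/q-F|\le Ce^{-c/2\eps^2}.
$$

By Lemma~\ref{lem:crude} and Proposition~\ref{prop:model}, every derivative of $k/q-F$ in $(p,\log t)$ is $\OO(\eps^{-C})$.
Both estimates remain valid if $K$ and $T$ are slightly enlarged.
Interpolation on boxes of fixed size in $(p,\log t)$ therefore shows that every such derivative is $\OO(e^{-c'/\eps^2})$ for some $c'>0$.
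Finally, $\min U=0$ implies $t\bar U\le bt\,\mathrm{diam}(M)\le C/\eps$.
So $e^{-c'/\eps^2}\le C\eps^Ne^{-t\bar U}\le C\delta^Ne^{-t\bar U}$, and \eqref{eq:main} follows.
\end{proof}

\section{The coefficients and the cut locus}

On the diagonal the leading coefficient is
\begin{equation}\label{eq:diag}
\Phi_0(y,y,t)=(t/\pi)^{n/2}\int_{T_y^*M}e^{-th(y,\xi)}\,d\xi .
\end{equation}
To see this, note that for $x=y$ the operator $P_0$ depends only on $a$, $t$ and the values of the metric, $\sigma$ and $V$ at $y$.
We may therefore compute $\Phi_0$ on the flat torus $\R^n/\mathbb Z^n$ with constant coefficients.
There $k(y,y,t,\hbar)=\sum_{\xi\in2\pi\hbar\mathbb Z^n}e^{-th(\xi)}$ is a Riemann sum, and \eqref{eq:diag} follows from Theorem~\ref{thm:main} as $\hbar\searrow0$.

\begin{cor}\label{cor:D0}
Let $D=0$.
Then $\Phi_{2j+1}=0$, and $\Phi_{2j}$ is the coefficient $\phi_j$ of \cite{BP}.
Let $\hat k^{(N)}=\chi(d(x,y))\,q\sum_{j\le N}(t\hbar^2)^j\phi_j$, where $\chi=1$ near $0$ and $\chi$ is supported below the injectivity radius.
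If $N+1\ge m+(n+\ell)/2$, then
$$
\sup_{0<t\le T}\big\|\del_t^m(k-\hat k^{(N)})\big\|_{C^\ell(M\times M)}=\OO(\hbar^{2N+2-n-\ell})\qquad(\hbar\searrow0).
$$
\end{cor}

\begin{proof}
By \eqref{eq:main} we may insert the expansion into the heat equation.
Let $r=d(x,y)$, let $\Delta\ge0$ be the Laplacian on functions, and put $\Phi_{-1}=\Phi_{-2}=0$.
The computation in \cite[Lemma~3.1]{BP} gives
$$
\Big(t\del_t+r\nabla_{\mathrm{grad}_xr}+\frac j2-\frac{2n+\Delta_x(r^2)}4+tV\Big)\Phi_j=-L_x\Phi_{j-2}.
$$
Along $s\mapsto(\gamma(s),y,st)$ the left hand side is $s\frac{\nabla}{ds}\Phi_j+(\frac j2+\OO(s))\Phi_j$.
For $j>0$ there is at most one solution which is bounded as $s\to0$, and $\Phi_j$ is bounded by \eqref{eq:coeff}.
For $j=0$ a solution is determined by its limit at $s=0$, which is $\id$ by \eqref{eq:coeff} and \eqref{eq:diag}.
The $\phi_j$ solve the equations with even index under the same conditions, so the first claim follows by induction.

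Where $\chi=1$, use \eqref{eq:main} with $2N+2$ terms and $|\del_t^m\nabla^\ell q|\le Ct^{-m}\eps^{-n-\ell}$.
This bounds the error by $Ct^{-m}\eps^{2N+2-n-\ell}$, in which the total power of $t$ is nonnegative.
Elsewhere both kernels and their derivatives are exponentially small, by Lemma~\ref{lem:crude} and \eqref{eq:coeff}.
\end{proof}

If moreover $V$ is scalar, we may take $U=V$.
Then $|\phi_0|$ is comparable to $e^{-t\bar U}$, so \eqref{eq:main} bounds the relative error for all $t\le T\hbar^{-2/3}$.

\begin{rem}\label{rem:sharp}
The following examples show that Theorem~\ref{thm:main} is sharp.
In the first two, $M$ is a circle and $D=0$.
The $\phi_j$ are local, so they can be read off from explicit kernels on $\R$.

(a) Let $L=-\del_x^2+1$, let $V\ge0$ equal $x^2$ near $0$, and take $U=0$.
By Mehler's formula, $\sum\eps^{2j}\phi_j(0,0,t)$ is the Taylor series of
$$
e^{-\eps^2}\Big(\frac{2t\hbar}{\sinh2t\hbar}\Big)^{1/2}=e^{-\eps^2}\prod_{l\ge1}\Big(1+\frac{4t\eps^2}{\pi^2l^2}\Big)^{-1/2}.
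$$
So $(-1)^j\phi_j(0,0,t)$ is a polynomial of degree $j$ with positive coefficients, and $|\phi_j(0,0,t)|\asymp\Omega^{2j}$.
By \eqref{eq:main} with two more terms, the remainder for $N=2j$ is comparable to $\delta^N$ whenever $\delta$ is small.
In particular, for $j\geq1$ it does not tend to zero if $t\hbar$ is a small positive constant.
The range $t=o(1/\hbar)$ is therefore the largest one in which \eqref{eq:intro} is an asymptotic expansion.

(b) Let $L=-\del_x^2-1$, let $V=x$ near $0$, and take $U=V$.
On $\R$ the quotient $k/q$ is $\exp(-t(x+y)/2+\eps^2(1+t^2/12))$.
Hence $\phi_j(0,0,t)=(1+t^2/12)^j/j!\asymp\Omega^{2j}$.
As in (a), the range $t=o(\hbar^{-2/3})$ is optimal for this minorant.

(c) On a flat torus let $h(\xi)=\sum_k(\xi_k+Z_k)^*(\xi_k+Z_k)$, where $Z_k$ acts as a nilpotent Jordan block on the $k$-th factor of $(\C^r)^{\otimes n}$.
On that factor the $k$-th summand has determinant $\xi_k^{2r}$, and only one of its eigenvalues vanishes at $\xi_k=0$.
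So $E_0=0$, and \eqref{eq:diag} gives $\tr\,\Phi_0(y,y,t)\asymp t^{n/2-n/(2r)}$ for large $t$.
Since $r$ is arbitrary, the exponent in $\mu^{n/2}$ cannot be lowered.
\end{rem}

In the absence of eigenvalue crossings, the dependence on $\lambda$ can be resolved by the method of geometrical optics \cite{La}.

\begin{cor}\label{cor:wkb}
Fix $(x,y)\in\MM$ and $t>0$.
Suppose that the distinct eigenvalues $i\kappa_\nu(s)$ of $\frac12\sigma(\dot\gamma(s))$ have constant multiplicities for $s\in[0,1]$.
Put $S_\nu(s)=\int_0^s\kappa_\nu$.
Then there are $\phi_{\nu,j}\in\mathrm{Hom}(E_y,E_x)$, independent of $\hbar$, such that
$$
\frac{k(x,y,t,\hbar)}{q(x,y,t\hbar^2)}\ \sim\ \sum_\nu e^{iS_\nu(1)/\hbar}\sum_{j=0}^\infty\hbar^j\phi_{\nu,j}\qquad(\hbar\searrow0).
$$
\end{cor}

\begin{proof}
Write $A(s,0)=-\sum i\kappa_\nu\pi_\nu$ with smooth orthogonal projections $\pi_\nu(s)$, and put $\mathcal M=\del_s+\hat P_0-\lambda A(s,0)$.
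Inserting $v_j\sim\sum_\nu e^{i\lambda S_\nu}\sum_r\lambda^{-r}v_{j\nu r}$ into \eqref{eq:transport} gives
$$
(i\kappa_\nu+A(s,0))\,v_{j\nu,r+1}+\mathcal Mv_{j\nu r}=-\sum_{l=1}^j\hat P_lv_{j-l,\nu,r},\qquad v_{j\nu,-1}=0 .
$$
We solve these equations by induction on $j$ and $r$.
Applying $1-\pi_\nu$ to the equation with index $r-1$ determines $(1-\pi_\nu)v_{j\nu r}$ algebraically.
Applying $\pi_\nu$ to the equation with index $r$ gives an equation for $\pi_\nu v_{j\nu r}$ with operator $\pi_\nu\mathcal M\pi_\nu$.
Its initial value is fixed by requiring $\sum_\nu v_{j\nu r}(0,\zeta)$ to be $\id$ for $j=r=0$ and $0$ otherwise.

In an orthonormal frame of the range of $\pi_\nu(s)$ this equation is symmetric hyperbolic, with zero order term $g^{kl}\zeta_k\zeta_l+\OO(\langle\zeta\rangle)$.
So the proof of Lemma~\ref{lem:transport} applies.
Hence $v_{j\nu r}$ lies in $\cG$, and by the equations so do its $s$-derivatives.

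The sums over $r\le r_0$ have the correct initial values and solve \eqref{eq:transport} up to errors in $\lambda^{-r_0}\cG$.
By Lemma~\ref{lem:transport} and induction on $j$, they differ from $v_j$ by elements of $\lambda^{-r_0}\cG$.
Now integrate over $\zeta$ at $s=1$ and apply Theorem~\ref{thm:main}.
\end{proof}

For a Dirac operator the phases are $\pm d(x,y)/2$.
For the magnetic Laplacian there is a single phase, $\int_\gamma\alpha$.
An ansatz consisting of $q$ times a power series in $\hbar$ has no room for such factors.

To reach the cut locus we use Molchanov's midpoint argument \cite{Mo}.
The pairs $(x,x')$ and $(x',x)$, where $x'$ is the midpoint of a shortest geodesic starting at $x$, form a compact subset of $\MM$.
Let $\chi\in C_c^\infty(\MM)$ be equal to $1$ near this set, and put
$$
\hat k_N(x,y,t)=\chi(x,y)\,q(x,y,t\hbar^2)\sum_{j<N}(\hbar\sqrt t)^j\Phi_j(x,y,t,\hbar^{-1}).
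$$
Let $k^\Delta$ be the heat kernel of the Laplacian on functions.

\begin{cor}\label{cor:cut}
For all $x,y\in M$ and $\delta=\hbar\sqrt{t(1+t)}\le T$,
\begin{multline*}
\Big|k(x,y,t,\hbar)-\int_M\hat k_N(x,x',\tfrac t2)\,\hat k_N(x',y,\tfrac t2)\,dx'\Big|\\
\le C\delta^N\mu^ne^{-tE_0}\,k^\Delta(x,y,t\hbar^2).
\end{multline*}
\end{cor}

\begin{proof}
Assume $E_0=0$ and write $k$ as the convolution of two kernels at time $t/2$.
For bounded times one has $q\le Ck^\Delta$ on all of $M\times M$ \cite[Thm.~5.3.4]{Hs}.
Where $\chi(x,x')=\chi(x',y)=1$, Theorem~\ref{thm:main} therefore bounds the difference of the integrands by
$$
C\delta^N\mu^nk^\Delta(x,x',\eps^2/2)\,k^\Delta(x',y,\eps^2/2),
$$
and this integrates to at most the stated bound.
For all other $x'$, compactness gives $2d(x,x')^2+2d(x',y)^2\ge d(x,y)^2+c$ with $c>0$.
By Lemma~\ref{lem:crude} and \eqref{eq:coeff}, these points contribute $\OO(\eps^{-C}e^{-c/4\eps^2})\,q$, which is $\OO(\eps^N)\,k^\Delta$.
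\end{proof}

\begin{rem}
We do not claim that the factor $(1+t)^m$ in \eqref{eq:main} or the factor $\mu^n$ in Corollary~\ref{cor:cut} is optimal.
Off the diagonal, the individual $\Phi_j$ may depend on the auxiliary function $a$ if $\sigma\neq0$.
\end{rem}

\section{The classical and quantum partition functions}

Put
$$
Z_Q=\Tr(e^{-t\Hh}),\qquad Z_C=(2\pi\hbar)^{-n}\int_{T^*M}\tr\,e^{-th(x,\xi)}\,d\xi\,dx .
$$
The functions $a_j(t)=\int_M\tr\,\Phi_j(y,y,t)\,dy$ do not depend on $\hbar$.
The following expansion is due to \cite{ST} for fixed $t$, and to \cite{BP} for $D=0$ and bounded $t$.
Here the temperature $1/t$ may be as low as a multiple of $\hbar$.

\begin{cor}\label{cor:Z}
Let $T>0$ and $N\in\N_0$.
Uniformly for $\delta=\hbar\sqrt{t(1+t)}\le T$,
$$
Z_Q=(4\pi t\hbar^2)^{-n/2}\Big(\sum_{j<N}a_j(t)(\hbar\sqrt t)^j+\OO\big(\delta^N\mu^{n/2}e^{-tE_0}\big)\Big).
$$
The term with $j=0$ equals $Z_C$.
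\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} on the diagonal with $U=E_0$, take the trace and integrate over $M$.
The last assertion is \eqref{eq:diag}.
\end{proof}

\end{document}
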